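# The Minimax Failure Probability of Mean Estimation under Finite Variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest probability with which an estimator, given $n$ samples of a real distribution with finite but unknown variance, misses the mean by more than $r$ standard deviations. We prove that the Kullback–Leibler estimator of Degenne and Mathieu fails with probability at most $2(1+r^2)^{-n/2}$ for all $n$ and $r$, which settles their question about its optimality at moderate confidence. We then determine the minimax probability up to absolute constants. In the sub-Gaussian regime $r\to0$, $nr^2\to\infty$, we also find the constant: the minimax probability is equivalent to $2(1+r^2)^{-n/2}/\sqrt{2\pi nr^2}$ if $nr^6\to0$, and to half of that if $nr^6\to\infty$. The same estimator attains both limits.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent samples from a distribution $F$ in the set $\mathcal D_2$ of distributions on $\mathbb R$ with finite variance. We write $\mu_F$ and $\sigma_F$ for its mean and standard deviation. An estimator is a measurable function of the samples. It may depend on the target accuracy, but it has no access to $\sigma_F$.

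**Definition 1.** The minimax failure probability and the minimax radius are
$$\delta^*(n,r)=\inf_{\hat\mu}\sup_{F\in\mathcal D_2}F^{\otimes n}\big(|\hat\mu-\mu_F|>r\sigma_F\big),\qquad r^*(n,\delta)=\inf\{r>0:\delta^*(n,r)\le\delta\}.$$

Throughout the paper we use the notation
$$u=\sqrt{1+r^2},\qquad \rho=\frac ru,\qquad m=n\rho^2,\qquad \beta=\frac{u^{-n}}{\sqrt{2\pi m}} .$$
Unless stated otherwise, $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants.

**The Gaussian benchmark.** Let $\Phi$ be the standard normal distribution function and $z_\delta=\Phi^{-1}(1-\delta)$. On Gaussian data, the empirical mean has radius $z_{\delta/2}/\sqrt n$. With $\ell=\log(1/\delta)$, we have $z_{\delta/2}^2=2\ell-\log(\pi\ell)+o(1)$ as $\delta\to0$. Sub-Gaussian estimators aim at the leading term $2\ell$ on all of $\mathcal D_2$.

**The Kullback–Leibler estimator.** Degenne and Mathieu (2024, Section 3.1) proved, in our notation, that
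$$\tfrac14\,u^{-n}(u+r)^{-2\sqrt n}\ \le\ \delta^*(n,r)\ \le\ 2e(n+1)^2\,u^{-n}.\tag{1}$$
The upper bound comes from an estimator $\tilde\mu_n$ that we recall in Section 3. The resulting bounds on the radius are close only when $\delta$ is very small compared with $1/n$. They asked whether $\tilde\mu_n$ is also optimal for larger $\delta$.

We address two questions.

- What should replace the two prefactors in (1)?
- Does $\tilde\mu_n$ attain the minimax failure probability?

### 1.1 Related work

*Unknown variance.* Following Devroye et al. (2016), Lee and Valiant (2022) obtained $nr^{*2}\le(2+o(1))\ell$ when $\ell\to\infty$ and $\ell=o(n)$. Their analysis loses an additive term of order $\log\ell$. See also Minsker (2023). Rubtsov (2026) obtains the same leading constant in higher dimension, with a relative remainder that in dimension one has order $\log\ell/\ell+\sqrt{\ell/n}$. These results do not determine $\delta^*$ within a bounded factor.

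*Known variance.* Catoni (2012) reached the leading term $2\ell$ when a variance bound is supplied. The closest result to ours is by van Parys and Zwart (2026). Given a variance bound, they construct an M-estimator with failure probability at most $2u^{-n}$, and they show that the exponent $\log u$ is optimal. Their estimator requires the scale, and their optimality statement at fixed $r$ concerns the exponent only.

*Tests for a nonnegative mean.* We use two recent theorems, stated in Theorem 5. Ming et al. (2026) proved a conjecture of Wang and Zhao (2003), and deduced that an infimum of Kullback–Leibler divergences under one linear constraint concentrates without a $\log n$ term. Vlassis and Thomas (2026) proved that the test of Gaffke (2005) is valid.

*Other tools.* The Bernoulli pairs in our lower bounds are the Hellinger minimizers of Nishiyama (2020), which also underlie (1). Bounding two testing errors through a pointwise product inequality is in the tradition of Birgé (1984), and van Parys and Zwart do this for a known variance. Our last step, a change of measure followed by a local limit bound, follows Bahadur and Ranga Rao (1960).

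### 1.2 Summary of our contributions

- We prove that $\tilde\mu_n$ fails with probability at most $2u^{-n}$ for all $n$ and $r$ (Theorem 7). The known-variance guarantee thus holds without knowing the variance.
- We prove that $\delta^*(n,r)\asymp u^{-n}/(1+\sqrt m)$ whenever $n$ is even or $r\le e^{\sqrt n}$, and that $\tilde\mu_n$ attains this order (Theorem 10).
- For $r\to0$ and $m\to\infty$, we prove that $\delta^*\sim2\beta$ if $nr^6\to0$ and $\delta^*\sim\beta$ if $nr^6\to\infty$. In both cases $\tilde\mu_n$ is minimax up to a factor $1+o(1)$ *in the failure probability* (Theorem 10).
- As a consequence, $nr^{*2}=z_{\delta/2}^2+o(1)$ when $1\ll\ell\ll\sqrt n$ (Corollary 11). The Gaussian benchmark is attained up to an additive $o(1)$.

## 2. Testing and estimation lower bounds

### 2.1 Chains of Bernoulli distributions

For $\vartheta\in(0,\pi/2)$, let $F_\vartheta$ be the Bernoulli distribution with parameter $\sin^2\vartheta$. If $F=F_\vartheta$ and $G=F_{\vartheta'}$ with $\vartheta<\vartheta'$, the addition formulas give
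$$\mu_G-\mu_F=\tan(\vartheta'-\vartheta)\,(\sigma_F+\sigma_G),\qquad \sum_{x}\sqrt{F(x)G(x)}=\cos(\vartheta'-\vartheta).\tag{2}$$
We call $(F,G)$ *adjacent* if $\vartheta'-\vartheta=\arctan r$. In that case $P=u\sqrt{FG}$ is a probability distribution. With $\Lambda=\frac12\log(G/F)$, we have $F=e^{-\Lambda}P/u$ and $G=e^{\Lambda}P/u$. Therefore
$$\Omega(F,G):=\sum_{x\in\{0,1\}^n}\min\{F^{\otimes n}(x),G^{\otimes n}(x)\}=u^{-n}\,\mathbb E_{P^{\otimes n}}\exp\Big(-\Big|\sum_i\Lambda(X_i)\Big|\Big).\tag{3}$$

**Lemma 2.** If $F_0,\dots,F_k$ are Bernoulli distributions and each pair $(F_j,F_{j+1})$ is adjacent, then
$$\delta^*(n,r)\ge\frac1{k+1}\sum_{j=0}^{k-1}\Omega(F_j,F_{j+1}).$$

*Proof.* Increase the angular gaps slightly. By (2), the intervals $[\mu_{F_j}-r\sigma_{F_j},\mu_{F_j}+r\sigma_{F_j}]$ are then disjoint and ordered. Choose $c_j$ strictly between intervals $j$ and $j+1$. Every estimator satisfies
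$$F_j^{\otimes n}(\hat\mu>c_j)+F_{j+1}^{\otimes n}(\hat\mu\le c_j)\ge\Omega(F_j,F_{j+1}).$$
Under $F_j$, the events $\{\hat\mu>c_j\}$ and $\{\hat\mu\le c_{j-1}\}$ are disjoint, and both are failures. Sum over $j$, then let the gaps decrease to $\arctan r$, using the continuity of $\Omega$. ∎

### 2.2 Lower bounds

**Theorem 3.**

(a) If $n$ is even or $r\le e^{\sqrt n}$, then $\delta^*(n,r)\gtrsim u^{-n}/(1+\sqrt m)$.

(b) If $r\to0$ and $m\to\infty$, then $\delta^*(n,r)\ge(1-o(1))\beta$. If in addition $nr^6\to0$, then $\delta^*(n,r)\ge(2-o(1))\beta$.

The proof is in Appendix A. The factor 2 comes from long chains, whose interior distributions pay for an error on each side.

Some restriction on odd $n$ is needed in (a). For odd $n$, Cantelli's inequality shows that the sample median fails with probability at most $2^nu^{-n-1}$, which is of smaller order when $u\gg2^n\sqrt n$.

## 3. Upper bounds for distributions with finite variance

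### 3.1 The estimator and its dual form

Let $\hat P_n$ be the empirical distribution. Define
$$d_L(c)=\inf_{F\in\mathcal D_2:\ \mu_F+r\sigma_F\le c}\mathrm{KL}(\hat P_n,F),\qquad d_R(c)=\inf_{G\in\mathcal D_2:\ \mu_G-r\sigma_G\ge c}\mathrm{KL}(\hat P_n,G).$$
The first function is non-increasing and the second is non-decreasing. The estimator of Degenne and Mathieu is
$$\tilde\mu_n=\sup\{c:d_L(c)>d_R(c)\}.$$
We denote its worst-case failure probability on $\mathcal D_2$ by $\tilde\delta(n,r)$.

For $y\in\mathbb R^n$, set
$$\varphi_y(\theta)=\sum_{i=1}^n\log(1-\theta+\theta y_i^2),\qquad J(y)=\max_{\theta\in[0,1]}\varphi_y(\theta).$$

**Lemma 4.** Let $y^{c,v}_i=u(1+v(X_i-c))$. Unless all samples equal $c$,
$$n\,d_L(c)=\inf_{v>0}J(y^{c,v}),\qquad n\,d_R(c)=\inf_{v<0}J(y^{c,v}).$$
The estimator $\tilde\mu_n$ is finite and measurable, and it equals $x$ if all samples equal $x$.

The proof is in Appendix B.1. It writes the non-convex constraint on $(\mu_F,\sigma_F)$ as a union of sets, each defined by one linear constraint.

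In particular, $\tilde\mu_n$ never fails when $\sigma_F=0$. For $\sigma_F>0$, let
$$Z_i^\pm=\pm\frac{r(X_i-\mu_F)}{u^2\sigma_F}-\rho^2 .$$
For either sign, written simply $Z_i$, put $y_i=u(1+Z_i)$ and $w_i^v=u(1-vZ_i)$. Then
$$\mathbb EZ_i=-\rho^2,\qquad\mathbb EZ_i^2=\rho^2,\qquad\mathbb Ey_i^2=1.\tag{4}$$

If $\tilde\mu_n>\mu_F+r\sigma_F$, then $d_L\ge d_R$ at $\mu_F+r\sigma_F$. If $\tilde\mu_n<\mu_F-r\sigma_F$, then $d_R\ge d_L$ at $\mu_F-r\sigma_F$. By Lemma 4, each of these two failures implies, for the corresponding sign, the event
$$\mathcal E=\Big\{J(y)\ge\inf_{v>0}J(w^v)\Big\}.\tag{5}$$

We will bound the probability of $\mathcal E$ with the following two results.

**Theorem 5.** Let $E_1,\dots,E_n$ be independent, nonnegative, and have means at most 1.

(a) (Ming et al., 2026, Theorem 3.3.) For all $x>0$,
$$\mathbb P\Big(\max_{\theta\in[0,1]}\prod_i(1-\theta+\theta E_i)\ge x\Big)\le\frac1x.$$

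(b) (Vlassis and Thomas, 2026, Theorem 1.) For $x\in[0,\infty)^n$, let $K(x)=\mathbb P(\sum_{i=1}^n(x_i-1)\xi_i\le\xi_0)$, where $\xi_0,\dots,\xi_n$ are independent standard exponential variables. Then $\mathbb P(K(E_1,\dots,E_n)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

### 3.2 A bound for every sample size

**Lemma 6.** Let $\lambda\in(0,1)$, and suppose that $\lambda y_i+(1-\lambda)w_i=u$ for all $i$. Then
$$\varphi_y(\lambda)+\varphi_w(1-\lambda)=2n\log u+\sum_i\varepsilon_i,\qquad \varepsilon_i:=\log\Big(1+\frac{\lambda(1-\lambda)(y_iw_i-1)^2}{u^2}\Big).$$

*Proof.* Take logarithms in the identity
$$(1-\lambda+\lambda y^2)(\lambda+(1-\lambda)w^2)=(\lambda y+(1-\lambda)w)^2+\lambda(1-\lambda)(yw-1)^2.\qquad∎$$

**Theorem 7.** For all $n\ge1$ and $r>0$, $\tilde\delta(n,r)\le2(1+r^2)^{-n/2}$.

*Proof.* The pair $(y,w^v)$ satisfies the hypothesis of Lemma 6 with $\lambda=v/(1+v)$. Hence $J(y)+J(w^v)\ge2n\log u$ for every $v>0$. On $\mathcal E$, this forces $J(y)\ge n\log u$. By (4) and Theorem 5(a), $\mathbb P(\mathcal E)\le u^{-n}$. Add the two sides. ∎

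The unknown scale is absorbed by $\lambda$, over which Theorem 5(a) maximizes at no cost. This is why no union bound over scales appears.

### 3.3 The prefactor

To go below $u^{-n}$, we describe the samples for which the argument above is nearly tight.

**Lemma 8.** There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$ and $0\le g\le2\log m$. Suppose that $(y,w,\lambda)$ satisfies the hypothesis of Lemma 6 and that $\max\{J(y),J(w)\}\le n\log u+g$. Let $\theta^*$ maximize $\varphi_y$. Then
$$\sum_i\varepsilon_i\le2g,\qquad|\lambda-\tfrac12|+|\theta^*-\tfrac12|\lesssim\sqrt{g/m},$$
and, for all $\theta\in[\frac14,\frac34]$,
$$-\varphi_y''(\theta)=4m\Big(1+O\big(\sqrt{g/m}+|\theta-\tfrac12|\big)\Big).$$

The proof is in Appendix B.2. Its main point is the bound on $\lambda$. Equality in Lemma 6 is possible for every $\lambda$, but the two scores can both be close to $n\log u$ only if the two competing scales nearly agree.

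**Theorem 9.**

(a) As $m\to\infty$, uniformly in $r$, $\tilde\delta(n,r)\le(4+o(1))\beta$.

(b) There is an absolute constant $c>0$ such that, as $r\to0$ and $m\to\infty$,
$$\tilde\delta(n,r)\le\big(1+e^{-cnr^6}+o(1)\big)\beta .$$

The proofs are in Appendices B.3 and B.4. For (a), the curvature in Lemma 8 makes Gaffke's statistic at most $(2+o(1))\beta$. For (b), we show that $\theta^*$ is almost deterministic on the samples that matter, which reduces the problem to a sum of independent variables. That argument also shows that each one-sided error is negligible unless $(Z^\pm)^2$ is close to $\rho^2$. When $nr^6\to\infty$, no distribution satisfies this for both signs.

## 4. The minimax error

We combine Theorems 3, 7 and 9 into our main result. For bounded $m$, the upper bound in (i) is Theorem 7.

**Theorem 10.**

(i) For all $n\ge1$ and $r>0$,
$$\delta^*(n,r)\le\tilde\delta(n,r)\le\min\Big\{2,\ \frac C{1+\sqrt m}\Big\}\,u^{-n},$$
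where $C$ is an absolute constant. If $n$ is even or $r\le e^{\sqrt n}$, then
$$\delta^*(n,r)\asymp\tilde\delta(n,r)\asymp \frac{u^{-n}}{1+\sqrt m}.$$

(ii) Let $r\to0$ and $nr^2\to\infty$. Then $(1-o(1))\beta\le\delta^*\le\tilde\delta\le(2+o(1))\beta$, and
$$\delta^*(n,r)\sim\tilde\delta(n,r)\sim\begin{cases}2\beta&\text{if }nr^6\to0,\\ \beta&\text{if }nr^6\to\infty.\end{cases}$$

In terms of the radius, this reads as follows. The proof is in Appendix C.

**Corollary 11.** Let $\ell=\log(1/\delta)$ and $r^*=r^*(n,\delta)$.

(a) For all $n$ and $\delta\in(0,1)$, $r^*\le\sqrt{(2/\delta)^{2/n}-1}$.

(b) If $\delta\le1/2$, and either $n$ is even or $\ell\le n^{3/2}$, then
$$n\log(1+r^{*2})=2\ell-\log(1+\min\{n,\ell\})+O(1).$$

(c) If $\ell\to\infty$ and $\ell=o(n)$, then
$$n\log(1+r^{*2})=\begin{cases}z_{\delta/2}^2+o(1)&\text{if }\ell\ll n^{2/3},\\ z_{\delta}^2+o(1)&\text{if }\ell\gg n^{2/3}.\end{cases}$$
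In particular, $nr^{*2}=z_{\delta/2}^2+o(1)$ if $1\ll\ell\ll\sqrt n$.

For comparison, (1) bounds $n\log(1+r^{*2})$ by $2\ell+4\log n+O(1)$. The bound of van Parys and Zwart, which needs the variance, is $2\ell+2\log2$. Corollary 11 shows that the true correction to $2\ell$ is negative and unbounded.

## 5. Conclusion and open problems

The estimator $\tilde\mu_n$ has the minimax failure probability up to an absolute constant, except possibly for odd $n$ and extremely large $r$. In the sub-Gaussian regime, it also has the minimax constant on both sides of the transition at $nr^6\asymp1$.

We have not determined the constant in three cases: inside that transition, for fixed $r$ as $n\to\infty$, and for fixed $\delta$ as $n\to\infty$. In the last case, it would be interesting to know whether $\sqrt n\,r^*(n,\delta)\to z_{\delta/2}$ for every sufficiently small $\delta$. We also did not compute the constant $C$ in Theorem 10.

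Lemma 4 reduces the evaluation of $d_L(c)$ and $d_R(c)$ to optimization over two real variables. We do not give a running-time bound for $\tilde\mu_n$.

## Appendix A. Proofs: lower bounds

Write $S=\sum_i\Lambda(X_i)$, and let $N$ be the number of ones in the sample. Expectations are taken under $P^{\otimes n}$, as in (3).

*Proof of Theorem 3(a).* By Lemma 2 with $k=1$, it suffices to find an adjacent pair with $\mathbb Ee^{-|S|}\gtrsim1/(1+\sqrt m)$.

First take the angles $\pi/4\pm\frac12\arctan r$. Then $P$ is uniform and $S=(2N-n)\operatorname{artanh}\rho$. By Stirling's formula, each possible value of $N$ within $\sqrt n$ of $n/2$ has probability $\gtrsim n^{-1/2}$.

- If $r\le3$, there are $\gtrsim\min\{\sqrt n,1/\rho\}$ values with $|N-n/2|\le\min\{\sqrt n,1/\rho\}$. Each has $|S|\lesssim1$, which gives the claim.
- If $r>3$ and $n$ is even, then $m\asymp n$ and the value $N=n/2$ suffices.

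It remains to treat $n=2k+1$ with $3<r\le e^{\sqrt n}$, so that $k\ge1$. For $t>0$, define
$$\Lambda(1)=(k+1)t,\qquad\Lambda(0)=-kt,\qquad\frac{P(0)}{P(1)}=\frac{\sinh((k+1)t)}{\sinh(kt)}.$$
Then $\mathbb E_P\sinh\Lambda=0$. The quantity $\mathbb E_P\cosh\Lambda$ is continuous in $t$, tends to 1 as $t\to0$, and is at least $\cosh(kt)$. Hence it equals $u$ for some $t\le\log(2u)/k\lesssim n^{-1/2}$.

For that $t$, the measures $e^{-\Lambda}P/u$ and $e^{\Lambda}P/u$ are Bernoulli distributions with affinity $1/u$. By (2), they form an adjacent pair. Using $\coth x\le1+1/x$,
$$1\le\frac{P(0)}{P(1)}=\cosh t+\coth(kt)\sinh t\le e^t(1+1/k).$$
So $P(1)=\frac12+O(n^{-1/2})$, and the event $N=k$ has probability $\gtrsim n^{-1/2}$. On this event $S=0$. ∎

*Proof of Theorem 3(b).* Fix $k$ and take $\vartheta_j=\pi/4+(j-\frac12)\arctan r$ for $0\le j\le k$. In this proof, constants may depend on $k$. Each consecutive pair has
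$$P(1)=\tfrac12+O(r),\qquad\Lambda(1)=r+O(r^2),\qquad\Lambda(0)=-r+O(r^2).$$
Since $\mathbb E_Pe^{\Lambda}=\mathbb E_Pe^{-\Lambda}=u$, we have $\mathbb E_P\sinh\Lambda=0$. It follows that
$$\mathbb E_P\Lambda=-\tfrac16\mathbb E_P\Lambda^3+O(r^5)=O(r^4).$$

Thus $S$ is an affine function of a binomial variable, with lattice span $h\sim2r\to0$, variance $(1+o(1))m$ and mean $O(nr^4)$. The mean is zero for the first pair. It is $o(\sqrt m)$ for all pairs if $nr^6\to0$.

When the mean is $o(\sqrt m)$, the local de Moivre–Laplace theorem gives probability $(1+o(1))h/\sqrt{2\pi m}$ to each lattice point in any fixed bounded interval. Comparing with $\int e^{-|s|}ds=2$ in (3), we obtain $\Omega\ge(2-o(1))\beta$.

Lemma 2 with $k=1$ proves the first claim. If $nr^6\to0$, it gives $\liminf\delta^*/\beta\ge2k/(k+1)$ for every $k$. ∎

## Appendix B. Proofs: upper bounds

### B.1 The dual form

*Proof of Lemma 4.* By the Cauchy–Schwarz inequality,
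$$\mu_F+r\sigma_F=\min_{a\in\mathbb R}\Big(a+u\sqrt{\mathbb E_F(X-a)^2}\Big),$$
with minimizer $a=\mu_F-\sigma_F/r$. Formulas of this type are familiar from the theory of risk measures (Krokhmal, 2007).

For $v>0$, let $E(x)=u^2(1+v(x-c))^2$ and $\mathcal C_v=\{F\in\mathcal D_2:\mathbb E_FE\le1\}$. Taking $a=c-1/v$ shows that $\{F:\mu_F+r\sigma_F\le c\}$ is the union of the sets $\mathcal C_v$ and of the point mass at $c$. The divergence from $\hat P_n$ to that point mass is infinite unless all samples equal $c$.

It remains to check that $n\inf_{F\in\mathcal C_v}\mathrm{KL}(\hat P_n,F)=J(y^{c,v})$. This is the duality of Honda and Takemura (2010), and we include the argument. For $F\in\mathcal C_v$, Jensen's inequality gives
$$\tfrac1n\varphi_{y^{c,v}}(\theta)\le\mathrm{KL}(\hat P_n,F)+\log\mathbb E_F(1-\theta+\theta E)\le\mathrm{KL}(\hat P_n,F).$$

Conversely, let $\theta$ be a maximizer, and set
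$$A_i=1-\theta+\theta E(X_i),\qquad M_0=\sum_i\frac1{nA_i},\qquad M_1=\sum_i\frac{E(X_i)}{nA_i}.$$
Then $(1-\theta)M_0+\theta M_1=1$ and $M_1-M_0=\varphi_{y^{c,v}}'(\theta)/n$. The optimality conditions therefore give $M_0,M_1\le1$, including when $\theta\in\{0,1\}$. Put mass $1/(nA_i)$ at each $X_i$ and the remaining mass at the zero of $E$. This distribution lies in $\mathcal C_v$, and its divergence is at most $J(y^{c,v})/n$. The formula for $d_R$ follows by reflection.

If $c<\min_iX_i$, the choice $\theta=1$ gives $d_L(c)\ge2\log u>0$. Moreover, $d_R(c)=0$ when $c\le\mu_{\hat P_n}-r\sigma_{\hat P_n}$, and $d_L(c)=0$ when $c\ge\mu_{\hat P_n}+r\sigma_{\hat P_n}$. So $\tilde\mu_n$ is finite, and it equals the common value of a constant sample. It is measurable because $v$ and $c$ can be restricted to the rationals, by continuity and by monotonicity respectively. ∎

### B.2 Samples near equality

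*Proof of Lemma 8.* Write $\kappa=\lambda(1-\lambda)$ and $\gamma=1-2\lambda$. In Steps 1 and 2 we assume only that $0\le g\le m$. Lemma 6 gives
$$\sum_i\varepsilon_i\le2g,\qquad|\varphi_y(\lambda)-n\log u|\le g,\qquad|\varphi_w(1-\lambda)-n\log u|\le g.\tag{6}$$

**Step 1: first and second moments.** Dropping the index $i$, define
$$A=1-\lambda+\lambda y^2,\qquad B=\lambda+(1-\lambda)w^2,\qquad t=\kappa(yw-1)^2/u^2,$$
so that $\varepsilon=\log(1+t)$ and $AB=u^2(1+t)$. Also define
$$U=\frac\lambda B,\qquad V=\frac{1-\lambda}A,\qquad a=1-\lambda-V,\qquad b=\lambda-U,\qquad p=a-b,\qquad q=a+b.$$
Then $U,V\in(0,1]$ and $|a|,|b|\le1$. We have
$$U-V=p-\gamma,\qquad U+V=1-q=\frac{1-2\kappa(yw-1)/u^2}{1+t},\qquad UV=\frac{\kappa(1-\rho^2)}{1+t}.\tag{7}$$
Since $2\kappa|yw-1|/u^2\le\sqrt t$,
$$|q|\le\frac{t+\sqrt t}{1+t},\qquad q^2\le\frac{2t}{1+t}\le2\varepsilon.\tag{8}$$

Note that $a=\kappa(y^2-1)/A$. For $|s|\le\frac12$ we have $\lambda+\kappa s\in[0,1]$, so (6) gives
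$$s\sum a_i-s^2\sum a_i^2\le\sum\log(1+sa_i)=\varphi_y(\lambda+\kappa s)-\varphi_y(\lambda)\le2g.$$
The same holds for $b$ and $\varphi_w$. Let $\Sigma=\sum(a_i^2+b_i^2)$. Optimizing over $s$ yields
$$\Big|\sum a_i\Big|+\Big|\sum b_i\Big|\lesssim g+\sqrt{g\Sigma}.$$

Expanding $UV=(\lambda-b)(1-\lambda-a)$ in (7), and using $a^2=aq-ab$, we get
$$a^2=\kappa\rho^2-\lambda a-(1-\lambda)b+aq+O(\varepsilon).$$
The same formula holds for $b^2$, with $bq$ in place of $aq$. Summing and using (6) and (8) gives $\Sigma\le2\kappa m+O(g+\sqrt{g\Sigma})$. Hence
$$\Sigma\lesssim m,\qquad\Big|\sum a_i\Big|+\Big|\sum b_i\Big|\lesssim\sqrt{gm},\qquad\sum a_i^2=\kappa m+O(\sqrt{gm}).\tag{9}$$

**Step 2: a first bound on $\gamma$.** Let $I(s,s')=\int_0^\infty(x^2+sx+s')^{-1}dx$. For all $U,V>0$,
$$\log(U/V)=(U-V)\,I(U+V,UV).\tag{10}$$
Set
$$\Delta(x)=x^2+x+\frac\kappa{u^2},\qquad I_0=\int_0^\infty\frac{dx}{\Delta(x)},\qquad I_1=\int_0^\infty\frac{x\,dx}{\Delta(x)^2}\le I_0.$$
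Restricting the integral to $[0,1]$ shows that $I_0\ge\frac12\log(1+2u^2/\kappa)\ge1$. We claim that, for every index,
$$\log(U/V)=(p-\gamma)I_0-\gamma qI_1+O\big(I_0(|pq|+\varepsilon)\big).\tag{11}$$

Suppose first that $t\le1/16$. By (7),
$$x^2+(U+V)x+UV=\Delta(x)(1-\omega(x)),\qquad\omega(x)=\frac{qx+\frac\kappa{u^2}\frac t{1+t}}{\Delta(x)}.$$
Here $|\omega(x)|\le\max\{|q|,t\}\le\frac12$. Expanding $1/(1-\omega)$ and using (8) gives
$$I(U+V,UV)=I_0+qI_1+O(I_0\varepsilon).$$
Multiplying by $p-\gamma$ proves (11).

If $t>1/16$, then $\varepsilon\gtrsim1$, and
$$|\log(U/V)|\le-\log(UV)=\log(u^2/\kappa)+\varepsilon\lesssim I_0\varepsilon.$$
The other terms of (11) are also $O(I_0\varepsilon)$, so (11) holds in this case too.

By (10), $\log\frac\lambda{1-\lambda}=-\gamma I(1,\kappa)$. Since $U/V=\frac{\lambda}{1-\lambda}\cdot\frac AB$, (6) gives
$$\sum\log(U_i/V_i)=-n\gamma I(1,\kappa)+O(g).$$
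Compare this with the sum of (11). By (6), (8), (9) and Cauchy–Schwarz,
$$n|\gamma|\,\big(I_0-I(1,\kappa)\big)\lesssim I_0\sqrt{gm}.$$

Next,
$$I_0-I(1,\kappa)=\int_0^\infty\frac{\kappa\rho^2\,dx}{\Delta(x)(x^2+x+\kappa)}\ge\frac{\rho^2}3\int_0^\kappa\frac{dx}{\Delta(x)}.$$
We have $\int_0^\kappa dx/\Delta\ge\frac13$ and $\int_\kappa^\infty dx/\Delta\le\log(1+1/\kappa)$. Hence $I_0-I(1,\kappa)\gtrsim\rho^2I_0/\log(1/\kappa)$, and therefore
$$|\gamma|\lesssim\log(1/\kappa)\sqrt{g/m}.\tag{12}$$

**Step 3: removing the logarithm.** Now let $g\le2\log m$, with $m$ large. Suppose that $\lambda<\lambda':=1/m$, and set
$$\tau=\frac{\lambda(1-\lambda')}{\lambda'(1-\lambda)}\in(0,1),\qquad y_i'=1-\tau+\tau y_i,\qquad u'=1+(u-1)\frac{1-\lambda'}{1-\lambda}.$$
Then $\lambda'y_i'+(1-\lambda')w_i=u'$. By convexity, $y_i'^2\le1-\tau+\tau y_i^2$, so $J(y')\le J(y)$.

Since $1-1/u\le\rho^2$, we have $1\ge u'/u\ge1-\rho^2/m=1-1/n$. It follows that $n\log u\le n\log u'+2$ and $n(1-u'^{-2})=m-O(1)$. We may thus apply (12) to $(y',w,\lambda')$, with $u'$ and $g+2$. This gives $1-2/m\lesssim(\log m)^{3/2}/\sqrt m$, which is false for large $m$.

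Hence $\lambda\ge1/m$, and by symmetry $\lambda\le1-1/m$. Now (12) gives $|\gamma|\le\frac12$ for large $m$, so $\kappa\ge3/16$. A second application of (12) gives $|\gamma|\lesssim\sqrt{g/m}$.

**Step 4: the maximizer.** Let
$$D_i(\theta)=\frac{y_i^2-1}{1-\theta+\theta y_i^2},$$
so that $\varphi_y'=\sum D_i$, $-\varphi_y''=\sum D_i^2$ and $D_i(\lambda)=a_i/\kappa$. For $\theta\in[\frac14,\frac34]$, we have $|D_i(\theta)|\le4$ and
$$D_i(\theta)=D_i(\lambda)\big(1+(\lambda-\theta)D_i(\theta)\big).$$
Together with (9), this proves the formula for $\varphi_y''$. In particular, $-\varphi_y''\ge2m$ on a fixed neighborhood of $\frac12$. Since $|\varphi_y'(\lambda)|\lesssim\sqrt{gm}$ and $\varphi_y$ is concave, $|\theta^*-\lambda|\lesssim\sqrt{g/m}$. ∎

### B.3 The bound for all radii

Fix $F$ and one of the two signs. Put $L=\log m$ and
$$\mathcal E_1=\mathcal E\cap\{J(y)\le n\log u+L\}.$$
By Theorem 5(a),
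$$\mathbb P(\mathcal E\setminus\mathcal E_1)\le u^{-n}/m=o(\beta).\tag{13}$$
On $\mathcal E_1$ we have $J(y)\ge n\log u$, and some $v>0$ satisfies $J(w^v)\le J(y)+1/m$. So Lemma 8 applies to $(y,w^v)$, with $\lambda=v/(1+v)$ and
$$g=J(y)-n\log u+1/m\le2L.\tag{14}$$

*Proof of Theorem 9(a).* Fix a sample in $\mathcal E_1$, and let $S=\sum_i(y_i^2-1)\xi_i$. Then
$$K(y_1^2,\dots,y_n^2)=\mathbb E\min\{1,e^{-S}\},$$
where the expectation is over the $\xi_i$. Tilt their law by $e^{-\theta^*S}$, whose expectation is $e^{-J(y)}$. Under the tilted law, $S$ is distributed as $\sum_iD_i(\theta^*)\xi_i$. If $M$ bounds the density of this sum, then
$$K\le e^{-J(y)}M\int_{\mathbb R}\min\{e^{\theta^*s},e^{-(1-\theta^*)s}\}\,ds=\frac{e^{-J(y)}M}{\theta^*(1-\theta^*)}.$$

Write $D_i=D_i(\theta^*)$. Since $|D_i|\le4$, concavity gives $\log(1+\omega^2D_i^2)\ge\frac{D_i^2}{16}\log(1+16\omega^2)$. By Lemma 8, $\sum D_i^2=(4+o(1))m$. Fourier inversion therefore allows us to take
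$$M=\frac1{2\pi}\int_{\mathbb R}(1+16\omega^2)^{-\sum_iD_i^2/32}\,d\omega=\frac{1+o(1)}{\sqrt{8\pi m}}.$$

As $\theta^*=\frac12+o(1)$ and $J(y)\ge n\log u$, we get $K\le(2+o(1))\beta$ uniformly on $\mathcal E_1$. Theorem 5(b) and (13) give $\mathbb P(\mathcal E)\le(2+o(1))\beta$. Add the two sides. ∎

### B.4 The exact constant

Let $f(z)=\min\{1,(z^2-\rho^2)^2\}$.

**Lemma 12.** There is an absolute constant $c_1>0$ such that, as $r\to0$ and $m\to\infty$, uniformly over the laws $\nu$ of $Z$ that satisfy (4),
$$\mathbb P(\mathcal E)\le\big(e^{-c_1n\mathbb Ef(Z)}+o(1)\big)\beta .$$

*Proof.* By (13), it suffices to bound $\mathbb P(\mathcal E_1)$. We may assume that $\mathbb P(\mathcal E_1)>u^{-n}/m$. Fix a small $\eta>0$, and assume that $\rho\le\eta/2$. The $o(1)$ terms may depend on $\eta$, while the constants in $O(\cdot)$ do not.

**Step 1: the samples in $\mathcal E_1$.** By Lemma 8, $|1-v|\lesssim\sqrt{g/m}$. A direct computation gives
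$$e^{\varepsilon_i}-1=\lambda(1-\lambda)u^2\big(\rho^2-Z_i^2+(1-v)(Z_i+Z_i^2)\big)^2.$$
If $|Z_i|>1$, this is $\gtrsim Z_i^4$, so $\varepsilon_i\gtrsim\log(1+Z_i^2)$. If $|Z_i|\le1$, it is bounded, so
$$f(Z_i)\lesssim\varepsilon_i+(g/m)Z_i^2.$$
In the latter case $y_i\in[0,2u]$, and hence $|D_i(\frac12)|\gtrsim|y_i-1|\ge|Z_i|-\rho^2$. Since $\sum D_i(\frac12)^2=(4+o(1))m$, it follows that $\sum_{|Z_i|\le1}Z_i^2\lesssim m$. Using $\sum\varepsilon_i\le2g$, we obtain
$$\sum_if(Z_i)\lesssim g,\qquad\sum_{|Z_i|>1}\log(1+Z_i^2)\lesssim g.\tag{15}$$

By (15), only $O(L/\eta^4)=o(m)$ indices have $|Z_i|>\eta$. For the other indices, $D_i(\frac12)=2Z_i(1+O(\eta))+O(\rho^2)$. Since $|D_i(\frac12)|\le2$ and $n\rho^4=o(m)$, this yields
$$\sum_{|Z_i|\le\eta}Z_i^2\ge(1-O(\eta)-o(1))\,m.\tag{16}$$

**Step 2: from the sample to its law.** Let $A(z)=\frac12(1+u^2(1+z)^2)$. By (4), $Q=A\nu$ is a probability distribution. On $\mathcal E_1$, Lemma 8 gives
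$$\sum_i\log A(Z_i)=\varphi_y(\tfrac12)=n\log u+O(L).\tag{17}$$
So there is an absolute constant $C_1$ such that $\mathbb P(\mathcal B)\le u^{-n}m^{C_1}Q^{\otimes n}(\mathcal B)$ for every event $\mathcal B\subseteq\mathcal E_1$.

We have $A(\pm\rho)=u^2(1\pm\rho)$ and $1/A(\pm\rho)=1\mp\rho$. Hence there is a bounded constant $h_0$ for which
$$h(z)=\frac\rho{\operatorname{artanh}\rho}\log A(z)+\frac1{A(z)}-h_0$$
vanishes at both $\rho$ and $-\rho$. Since $A\ge\frac12$, the second derivative of $h$ is uniformly bounded on $[-1,1]$. So $h^2\lesssim f$ on that interval. Outside it, $|h(z)|\lesssim\log(1+z^2)$.

Apply Bernstein's inequality under $Q^{\otimes n}$ to the three bounded functions
$$k_1=f,\qquad k_2(z)=z^2\mathbf 1_{|z|\le\eta},\qquad k_3(z)=h(z)\mathbf 1_{|z|\le1}.$$
With probability at least $1-m^{-C_1-2}$,
$$\Big|\sum_ik_j(Z_i)-n\mathbb E_Qk_j\Big|\lesssim\sqrt{Ln\,\mathbb E_Qk_j^2}+L,\qquad j=1,2,3.\tag{18}$$
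Let $\mathcal E_2$ be the part of $\mathcal E_1$ where (18) holds. Then $\mathbb P(\mathcal E_1\setminus\mathcal E_2)\le u^{-n}/m^2$. In particular, $\mathcal E_2$ is not empty.

Evaluate (15), (16) and (18) at one sample of $\mathcal E_2$, and use $k_1^2\le k_1$ and $k_2^2\le k_2$. This gives $n\mathbb E_Qf\lesssim L$ and $n\mathbb E_Qk_2\ge(1-O(\eta)-o(1))m$. Since $A=1+O(\eta)$ on $[-\eta,\eta]$,
$$\mathbb E[Z^2\mathbf 1_{|Z|\le\eta}]\ge(1-O(\eta)-o(1))\rho^2.\tag{19}$$
Also $n\mathbb E_Qk_3^2\lesssim L$. Hence, by (15) and (18), on all of $\mathcal E_2$,
$$\sum_ih(Z_i)=n\mathbb E_Qk_3+O(L).\tag{20}$$

**Step 3: the maximizer is almost deterministic.** We have $\varphi_y'(\frac12)=2\sum_i(1-1/A(Z_i))$. By (17) and (20), this quantity varies by $O(L)$ over $\mathcal E_2$. On the other hand, Lemma 8 gives
$$\varphi_y'(\tfrac12)=-\int_{1/2}^{\theta^*}\varphi_y''=4m(\theta^*-\tfrac12)+O(L).$$
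So $\theta^*$ varies by $O(L/m)$ over $\mathcal E_2$. Let $\theta_0=\frac12+o(1)$ be its value at one fixed sample of $\mathcal E_2$. Then $\varphi_y(\theta_0)\ge J(y)-O(L^2/m)$ on $\mathcal E_2$.

By (15), there is an absolute constant $c_0\in(0,1]$ such that $c_0\sum f(Z_i)\le g$. Define
$$W(z)=\log\big(1-\theta_0+\theta_0u^2(1+z)^2\big)-c_0f(z),\qquad S=\sum_iW(Z_i).$$
By (14), on $\mathcal E_2$ we have $S\ge s$, for a deterministic number $s=n\log u-o(1)$.

Let $N=\mathbb Ee^{W(Z)}$. From (4) and $1-\theta_0\ge\frac14$, we get $N\le1-c_1\mathbb Ef(Z)$ with $c_1=c_0/8$. Under the probability distribution $R=e^W\nu/N$,
$$\mathbb P(\mathcal E_2)\le N^ne^{-s}\,\mathbb E_{R^{\otimes n}}\big[e^{-(S-s)}\mathbf 1_{S\ge s}\big].\tag{21}$$

**Step 4: a local bound.** By (4), $\mathbb P(|Z|>\eta)\le\rho^2/\eta^2$ and $|\mathbb E[Z\mathbf 1_{|Z|\le\eta}]|\le\rho^2+\rho^2/\eta$. With (19), this gives
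$$\frac12\iint_{[-\eta,\eta]^2}(z-z')^2\,d\nu\,d\nu\ge(1-O(\eta)-o(1))\rho^2.$$
On $[-\eta,\eta]$, we have $W(z)=z+O\big((\eta+|\theta_0-\frac12|)|z|+\rho^2\big)$. By the triangle inequality in $L^2$, the same lower bound holds with $W(z)-W(z')$ in place of $z-z'$. On that interval we also have $|W|\lesssim\eta$ and $dR/d\nu\ge1-O(\eta)$.

Let $\chi(\omega)=\mathbb E_Re^{i\omega W}$. For $|\omega|\le T$, restricting the following integral to $[-\eta,\eta]^2$ gives
$$1-|\chi(\omega)|^2=\iint\big(1-\cos(\omega(W(z)-W(z')))\big)\,dR\,dR\ge\big(1-O(\eta+T^2\eta^2)-o(1)\big)\rho^2\omega^2.$$
Consequently, when $\eta$ is small enough in terms of $T$,
$$M:=\frac1{2\pi}\int_{-T}^T|\chi(\omega)|^n\,d\omega\le\frac{1+O(\eta+T^2\eta^2)+o(1)}{\sqrt{2\pi m}}.$$

Fix $\zeta\in(0,\frac12)$. Let $\Xi$ be an independent variable with characteristic function $(1-|\omega|/T)_+$, where $T=T(\zeta)$ is large enough that $\mathbb P(|\Xi|\le\zeta)\ge1-\zeta$. Under $R^{\otimes n}$, the variable $S+\Xi$ has a density bounded by $M$. Hence
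$$(1-\zeta)\,\mathbb E_{R^{\otimes n}}\big[e^{-(S-s)}\mathbf 1_{S\ge s}\big]\le e^\zeta\,\mathbb E\big[e^{-(S+\Xi-s)}\mathbf 1_{S+\Xi\ge s-\zeta}\big]\le e^{2\zeta}M.$$
Insert this in (21), and use $N^n\le e^{-c_1n\mathbb Ef(Z)}$. To conclude, take the limit $r\to0$, $m\to\infty$, then let $\eta\to0$, and finally let $\zeta\to0$. ∎

*Proof of Theorem 9(b).* Write $Z^\pm=\pm Y-\rho^2$, with $Y=r(X-\mu_F)/(u^2\sigma_F)$. For $\rho^2\le\frac12$,
$$\max_\pm\big|(Z^\pm)^2-\rho^2\big|=\big|Y^2-\rho^2(1-\rho^2)\big|+2\rho^2|Y|\ge\rho^3/4.$$
Indeed, the second term suffices if $|Y|\ge\rho/2$, and the first suffices otherwise. Thus $f(Z^+)+f(Z^-)\ge\rho^6/16$ pointwise, and one of the two signs has $\mathbb Ef(Z^\pm)\ge\rho^6/32$. Apply Lemma 12 to both signs and add the bounds. ∎

## Appendix C. Proof of Corollary 11

Part (a) is Theorem 7.

For the other parts, write $x=n\log(1+r^2)$. Then $m=n(1-e^{-x/n})\asymp\min\{n,x\}$. Let $H(x)=x+\log(1+\min\{n,x\})$, which is continuous and increasing. By Theorem 10(i), there is an absolute constant $C_2$ such that:

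- if $H(x)\ge2\ell+C_2$, then $\delta^*(n,r)\le\delta$;
- if $H(x)<2\ell-C_2$, then $\delta^*(n,r)>\delta$.

In the second case the lower bound applies, because either $n$ is even or $r<e^{\ell/n}\le e^{\sqrt n}$. So $x^*=n\log(1+r^{*2})$ satisfies $H(x^*)=2\ell+O(1)$. This implies $1+x^*\asymp1+\ell$, and (b) follows.

For (c), let $z$ be $z_{\delta/2}$ in the first case and $z_\delta$ in the second. Take $x=z^2+t$ with $t$ fixed. Then $r\to0$, $m\sim x\sim2\ell$ and $nr^6\asymp\ell^3/n^2$. Moreover,
$$\beta\sim\frac{e^{-x/2}}{\sqrt{2\pi x}}\sim e^{-t/2}\,(1-\Phi(z)).$$
In both cases, Theorem 10(ii) gives $\delta^*(n,r)\sim e^{-t/2}\delta$. Since $\delta^*$ is non-increasing in $r$ and $t$ is arbitrary, $x^*=z^2+o(1)$. The last claim follows from $nr^{*2}=x^*+O(\ell^2/n)$. ∎
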